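# Gauss curvature flows in a cylinder: convergence to translators in the optimal range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the flow by the power $\alpha$ of the Gauss curvature of a noncompact convex hypersurface in $\mathbb R^{n+1}$ asymptotic to a cylinder with bounded cross-section. Choi, Choi and Daskalopoulos proved convergence to a translator for $\alpha\ge1$, and for $\frac12<\alpha<1$ under an extra hypothesis. We remove that hypothesis. We then prove that, after rescaling at the tip, convergence to a translator holds for all $\alpha\ge\frac1{n+2}$, and that it fails in general for every smaller $\alpha$. We also determine the growth of the solution for every $\alpha>0$.

## 1. Introduction

Let $n\ge2$ and let $\Omega\subset\mathbb R^n$ be bounded, open and convex, with $0\in\Omega$. Let $u_0:\mathbb R^n\to(-\infty,\infty]$ be convex and lower semicontinuous, with $\operatorname{int}\{u_0<\infty\}=\Omega$. Up to reflection, the epigraphs of these functions are exactly the unbounded convex bodies asymptotic to, and different from, $\overline\Omega\times\mathbb R$.

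Move the boundary of the epigraph with inward normal speed $K^\alpha$, in the viscosity sense of [9]. At time $t$ it bounds the epigraph of a convex function $u(\cdot,t)$. Put
$$q=\frac1\alpha,\qquad k=q-2,\qquad m=n-k,\qquad \sigma=|\mathbb S^{n-1}|,$$
$$f_\varepsilon(p)=(\varepsilon^2+|p|^2)^{-m/2},\qquad f=f_1,\qquad d\mu_\varepsilon=f_\varepsilon\,dp.$$
The equation of the flow is $u_t^q=f(Du)\det D^2u$. The exponents $\alpha=\frac12$ and $\alpha=\frac1{n+2}$ correspond to $k=0$ and $k=n$.

### Previous results

The flow exists for all time, for every $\alpha>0$ [9, 10]. For $\alpha>\frac12$, Urbas [19] showed that there is a unique translator $u_\Omega$ asymptotic to $\partial\Omega\times\mathbb R$ with $\inf u_\Omega=0$. Its speed is $\lambda=(\mu_1(\mathbb R^n)/|\Omega|)^\alpha$. For $\alpha\le\frac12$ no such translator exists.

To my knowledge, the best convergence theorem is that of B. Choi, K. Choi and Daskalopoulos [9]. They prove $u-\inf u\to u_\Omega$ in $C^\infty_{\rm loc}(\Omega)$ when $\alpha\ge1$. For $\frac12<\alpha<1$ they assume in addition that the initial hypersurface has closed approximations with uniformly bounded total speed and total acceleration, and they ask whether this is needed. For curves they had treated all $\alpha>\frac12$ [8]. I know of no earlier convergence theorem in this setting for $\alpha\le\frac12$.

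### New results

For $\alpha\le\frac12$, let $u_B$ be the *bowl*: the entire rotationally symmetric translator of speed one with $u_B(0)=0$. For $\alpha<\frac12$, we show in Lemma 3.1 that
$$|Dw|^{-m}\det D^2w=w^q\ \text{ in }\Omega,\qquad Dw(\Omega)=\mathbb R^n$$
has a unique convex weak solution $w_\Omega$ with positive infimum. Define
$$\Phi(t)=\begin{cases}\lambda t,&\alpha>\frac12,\\[2pt] t\sqrt{\sigma\log t/|\Omega|},&\alpha=\frac12,\\[2pt] (2\alpha t)^{1/(2\alpha)}\inf w_\Omega,&\alpha<\frac12,\end{cases}$$
$$\beta=\max\{1,\tfrac1{2\alpha}\},\qquad \ell(t)=\beta\,\Phi(t)/t,\qquad L(t)=\ell(t)^{q/n}.$$
Let $H(t)=\min u(\cdot,t)$, let $x(t)$ be any minimum point, and dilate about the tip:
$$\tilde u^t(y)=L(t)\big[u(x(t)+y/L(t),t)-H(t)\big].$$

**Theorem 1.** As $t\to\infty$, the following hold for every $u_0$.

**(a)** If $\alpha>\frac12$, then $u(\cdot,t)-H(t)\to u_\Omega$ in $C^\infty_{\rm loc}(\Omega)$.

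**(b)** If $\frac1{n+2}<\alpha\le\frac12$, then $\tilde u^t\to u_B$ in $C^\infty_{\rm loc}(\mathbb R^n)$.

**(c)** If $\alpha=\frac1{n+2}$, then $\tilde u^t\to\frac12\,y\cdot Qy$ in $C^\infty_{\rm loc}(\mathbb R^n)$. Here $Q$ is the Hessian of $w_\Omega$ at its minimum point, scaled to have determinant one.

**(d)** If $\alpha<\frac1{n+2}$, there is an ellipsoid $\Omega$, depending only on $n$ and $\alpha$, for which $\operatorname{diam}\{\tilde u^t\le1\}\to\infty$. In particular, no sequence $\tilde u^{t_j}$ with $t_j\to\infty$ converges to a translator.

Smooth convergence includes the assertion that, on each compact set, the functions are smooth for large $t$. By (4.1) below, $L(t)$ is the only dilation, up to bounded factors, that can produce a translator at the tip. So the threshold $\frac1{n+2}$ is sharp.

**Theorem 2.** As $t\to\infty$, the following hold for every $u_0$.

**(a)** Locally uniformly in $\Omega$, we have $u/\Phi(t)\to1$ if $\alpha\ge\frac12$, and $(2\alpha t)^{-1/(2\alpha)}u\to w_\Omega$ if $\alpha<\frac12$.

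**(b)** Let $\alpha=\frac12$. Let $\Omega(\tau)$, $0\le\tau<|\Omega|/\sigma$, be the classical Gauss curvature flow of $\overline\Omega$ in $\mathbb R^n$. For $0<s<1$,
$$\{u(\cdot,t)\le H(t)+t^s\}\longrightarrow\Omega\big((1-s)|\Omega|/\sigma\big)$$
in the Hausdorff distance. Moreover $x(t)$ converges to the extinction point of $\Omega(\tau)$.

### Method and credits

In [9], barriers and Chow's Harnack inequality give bounds on the speed. We use them to find its exact asymptotics, which reduces the problem to an elliptic one on each time slice.

The elliptic analysis rests on the monotonicity formula of Collins and Tong [12]. We prove the version we need, together with a form that is sharp on the bowl. We also use the classification of shrinkers by Brendle, Choi and Daskalopoulos [4], and the entropy and a reflection idea of Guan and Ni [16]. In the plane, blow-up results like Lemma 6.2 are due to Daskalopoulos and Savin [13].

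## 2. Preliminaries

A star denotes the Legendre transform, and $h_\Gamma$ is the support function of $\Gamma$. Monge–Ampère equations are meant in the Alexandrov sense. We freely use weak continuity, the comparison principle, and the fact that Alexandrov inequalities hold in the viscosity sense [17].

If convex functions $w_j$ converge locally uniformly in $\Omega$, then $w_j^*$ converge locally uniformly in $\mathbb R^n$ to the transform of the limit. This follows from $w_j((1-\delta)x)\le(1-\delta)w_j(x)+\delta w_j(0)$.

We use the following known results.

**(P1) Approximation** [9, Theorem 2.7 and its proof]. The epigraph of $u(\cdot,t)$ is the closure of an increasing union of compact, smooth, strictly convex solutions. Also $\operatorname{int}\{u(\cdot,t)<\infty\}=\Omega$ for all $t$.

Let $v_i(p,t)$ be the support function of the $i$th compact solution, evaluated at $(p,-1)$. Then $v_i\uparrow v:=u^*$ locally uniformly, and each $v_i$ solves
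$$(-v_t)^q\det D^2v=f\qquad\text{in }\mathbb R^n.\tag{2.1}$$

**(P2) Harnack inequality** [11]. With $\chi=\frac{n\alpha}{1+n\alpha}$, the function $-t^\chi\partial_tv_i$ is nondecreasing in $t$. Hence, for $c>1$,
$$\frac{v_i(p,t/c)-v_i(p,t)}{c^\chi(1-1/c)}\le-t\,\partial_tv_i(p,t)\le c^\chi\,\frac{v_i(p,t)-v_i(p,ct)}{c-1}.\tag{2.2}$$

**(P3) Caffarelli's theory** [5, 6, 7]. Suppose $\det D^2V$ lies locally between positive constants in an open set. Then a contact set of $V$ with a supporting affine function is either a point or has no extreme point in that open set. Where $V$ is strictly convex it is $C^{1,\gamma}$, and it is $C^{2,\gamma}$ if the density is $C^\gamma$. Higher regularity follows by Schauder theory.

For an entire $V$ with nonzero Monge–Ampère measure, no contact set contains a line. So if the density bounds hold locally in $\mathbb R^n$, then $V$ is strictly convex. If they hold locally in $\mathbb R^n\setminus\{0\}$, every contact set is a point or a pointed cone with vertex $0$.

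**(P4) Closed hypersurfaces in $\mathbb R^n$.** Let $h>0$ be the support function of a smooth closed hypersurface of positive curvature, and let $0\le k<n$. If $h^{k+1}\det(\nabla^2h+hI)$ is constant on $\mathbb S^{n-1}$, then $h$ is constant ([4], and [3] for curves). Under the classical Gauss curvature flow, every smooth closed hypersurface of positive curvature shrinks to a point. After rescaling, it converges to a sphere centered at that point [1, 4, 14, 16].

**Lemma 2.1.** In any dimension $n\ge1$, let $v_j$ be smooth convex solutions of (2.1) on $\mathbb R^n\times I$, with $I$ an open interval. Suppose $v_j$ and $\log(-\partial_tv_j)$ are locally uniformly bounded. Then so are $(D^2v_j)^{-1}$ and all derivatives of $v_j$.

*Proof.* We may assume $v_j\to v_\infty$ locally uniformly. By (P3), each $v_\infty(\cdot,t)$ is strictly convex. Fix $(p_0,t_0)$ and an affine function $l$ supporting $v_\infty(\cdot,t_0)$ at $p_0$. Choose $\tau$ small and then $\delta$ small. For large $j$, the function $z=v_j-l-\delta$ is positive on the parabolic boundary of $B_1(p_0)\times(t_0-\tau,t_0+\tau]$, and is at most $-\delta/2$ near $(p_0,t_0)$.

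We apply Pogorelov's argument, dropping the index $j$. The operator $\mathcal L=v^{ab}\partial_{ab}+qv_t^{-1}\partial_t$ satisfies
$$\mathcal Lz=n+q,\qquad \mathcal Lz_1=(\log f)_1,\qquad \mathcal Lv_{11}\ge v^{ac}v^{bd}v_{1ab}v_{1cd}+(\log f)_{11}.$$
Consider a maximum point of $\log(-z)+\log v_{11}+z_1^2/2$ on $\{z<0\}$. A unimodular linear change fixing $\partial_1$ makes $D^2v$ diagonal there. Then $z_a/z=-v_{11a}/v_{11}$ for $a>1$. The third-order terms in $\mathcal Lv_{11}$ absorb the negative ones, leaving
$$0\ge\frac{n+q}{z}-\frac{z_1^2}{z^2v_{11}}+\frac{(\log f)_{11}}{v_{11}}+v_{11}+z_1(\log f)_1.$$
Thus $|z|v_{11}\le C$. The direction was arbitrary, so the equation $v_t=-(f/\det D^2v)^\alpha$ is uniformly parabolic near $(p_0,t_0)$. It is concave in $D^2v$, and the Evans–Krylov and Schauder estimates finish the proof. ∎

## 3. Growth of the solution

Let $k\ge0$ and $\varepsilon\ge0$, not both zero. An *$\varepsilon$-profile* of $\Omega$ is a convex function $w$ on $\Omega$ with $\inf w>0$ such that $W=w^*$ solves
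$$(p\cdot DW-W)^q\det D^2W=f_\varepsilon\qquad\text{in }\mathbb R^n.\tag{3.1}$$
We have $p\cdot DW-W=w(DW)$ and $\Omega\subset\partial W(\mathbb R^n)\subset\overline\Omega$. So (3.1) is equivalent to $(DW)_\#\mu_\varepsilon=w^q1_\Omega\,dx$. If $\varepsilon>0$ or $m=0$, then (P3) shows that $w$ is smooth and $Dw:\Omega\to\mathbb R^n$ is a diffeomorphism.

**Lemma 3.1.** For all small $\varepsilon>0$ there is an $\varepsilon$-profile $w_\varepsilon$, with the following locally uniform behavior as $\varepsilon\to0$.

1. If $k>0$, there is a unique $0$-profile $w_\Omega$, and $w_\varepsilon\to w_\Omega$.
2. If $k=0$, then $w_\varepsilon\big/\sqrt{\sigma\log(1/\varepsilon)/|\Omega|}\to1$.

*Proof. A truncated problem.* Let $\mu$ be the restriction of $\mu_\varepsilon$ to $B_R$, with $R\ge1$. Minimize
$$J(w)=\frac1{q+1}\int_\Omega w_+^{q+1}\,dx+\int w^*\,d\mu$$
over $C(\overline\Omega)$. Replacing $w$ by $\max_{|p|\le R}(x\cdot p-w^*(p))$ does not increase $J$, so we may restrict to convex $R$-Lipschitz functions. Among these, $J\to\infty$ as $|w(0)|\to\infty$. Hence a minimizer exists.

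As in [15], $\frac d{ds}(w+s\phi)^*|_{s=0}=-\phi(DW)$ almost everywhere. Therefore $(DW)_\#\mu=w_+^q1_\Omega\,dx$.

*Lower bound.* If $p\in\partial w(x)$, then $w(x)\le\inf w+|p|\operatorname{diam}\Omega$. Hence
$$\mu(B_r)\le|\Omega|\,(\inf w+r\operatorname{diam}\Omega)_+^q.\tag{3.2}$$
For $\varepsilon\le r\le1$ we have $\mu(B_r)\ge cr^{q-2}$. Fixing $r$ small gives $\inf w\ge c>0$, uniformly in $R$ and in small $\varepsilon$.

*Upper bound.* Let $d=\operatorname{dist}(\cdot,\partial\Omega)$ and $N=n+q-1$. Let $x_0$ maximize $d^Nw$, and put $d_0=d(x_0)$ and $M=w(x_0)$. On $B_{d_0/2}(x_0)$ we have $0<w\le2^NM$. So on $B_{d_0/4}(x_0)$ all slopes are at most $CM/d_0$. By convexity, $w\ge M$ on half of that ball. Thus
$$cM^qd_0^n\le\mu(B_{CM/d_0})\le\mu(B_1)+C(M/d_0)^{q-1}.$$
Since $\mu(B_1)\ge c$, this gives
$$w\le C\mu(B_1)^\alpha d^{-N}.\tag{3.3}$$

Let $R\to\infty$ along a subsequence. Equation (3.1), which holds on $B_R$, passes to the limit by almost everywhere convergence of gradients. We obtain $w_\varepsilon$, satisfying (3.2) and (3.3). If $k>0$, the same argument shows that every sequence $\varepsilon\to0$ has a subsequence converging to a $0$-profile.

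*Uniqueness.* Let $w_1,w_2$ be $0$-profiles of $\Omega_1\Subset\Omega_2$, and let $O=\{x\in\Omega_1:w_1<w_2\}$. For almost every $p$, the points $x=DW_2(p)$ and $y=DW_1(p)\in\Omega_1$ are defined. If $x\in O$, then
$$w_1(y)-p\cdot y\le w_1(x)-p\cdot x<w_2(x)-p\cdot x\le w_2(y)-p\cdot y,$$
so $y\in O$. Hence $\int_Ow_2^q\le\int_Ow_1^q<\infty$, which forces $O=\emptyset$.

If $w$ is a $0$-profile of $\Omega$, then $r^{-(n+k)/2}w(x/r)$ is a $0$-profile of $r\Omega$. Letting $r\uparrow1$ in the comparison proves uniqueness, and hence (1).

*The case $k=0$.* Here $\mu_\varepsilon(B_r)=\sigma\log(r/\varepsilon)+O(1)$ for $r\ge1$. By (3.2) and (3.3), the quotients in (2) are locally bounded, and each limit $\hat w$ satisfies $\hat w\ge1$. On $\Omega'\Subset\Omega$ we have $|Dw_\varepsilon|\le C\sqrt{\log(1/\varepsilon)}$, so
$$\int_{\Omega'}w_\varepsilon^2\le(1+o(1))\,\sigma\log(1/\varepsilon).$$
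Thus $\int_\Omega\hat w^2\le|\Omega|$, and $\hat w\equiv1$. ∎

**Proof of Theorem 2(a).** Let $\Omega^\pm=(1\pm\delta)\Omega$. We use barriers $b=a(t)w(x)+c(t)$, where $a>0$, $w$ is smooth on $\Omega^\pm$, $D^2w>0$ and $Dw(\Omega^\pm)=\mathbb R^n$.

A supersolution on $\Omega^-\times[0,T]$ that starts above $u_0$ stays above $u$. Indeed, fix $\eta>0$. By (P1), for large $i$ the function $b^*-v_i$ is at most $\eta$ at $t=0$, and tends to $-\infty$ as $|p|\to\infty$, uniformly on $[0,T]$. The maximum principle for (2.1) gives $b^*\le v_i+\eta$. In the same way, a subsolution on $\Omega^+$ that starts below $u_0$ stays below $u$.

If $k<0$, use the translators of $\Omega^\pm$. Their speeds tend to $\lambda$ as $\delta\to0$, so $u/t\to\lambda$.

If $k\ge0$, take $T$ large and set
$$\varepsilon=T^{-1}\log T,\qquad a(t)=(\varepsilon^{-2\alpha}+2\alpha t)^{1/(2\alpha)},\qquad\varepsilon'=1/a(T).$$
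Then $(a')^q=a^k$. For $e\in\{\varepsilon,\varepsilon'\}$, the function $b=aw_e$ satisfies
$$f(Db)\det D^2b=b_t^q\,\frac{f_{1/a}(Dw_e)}{f_e(Dw_e)}.$$
On $[0,T]$ we have $\varepsilon'\le1/a\le\varepsilon$, and $f_e$ is monotone in $e$. So one choice $e_1$ gives a subsolution and the other choice $e_2$ gives a supersolution. Writing $w_e^\pm$ for the profiles of $\Omega^\pm$, we obtain on $\Omega^-$
$$a(T)w^+_{e_1}-\varepsilon^{-1}\sup_\Omega w^+_{e_1}+\inf u_0\ \le\ u(\cdot,T)\ \le\ a(T)w^-_{e_2}+\sup_{\Omega^-}u_0.$$
As $T\to\infty$ we have $a(T)\sim(2\alpha T)^{1/(2\alpha)}$ and $\varepsilon^{-1}=o(a(T))$. If $k=0$, then also $\log(1/e_1)\sim\log(1/e_2)\sim\log T$. Apply Lemma 3.1 and let $\delta\to0$. ∎

## 4. The speed, and Theorem 1(a) and (c)

The Legendre transform of $\tilde u^t$ is
$$V^t(p)=L(t)\big[v(p,t)+H(t)-x(t)\cdot p\big].$$
It satisfies $V^t\ge0=V^t(0)$.

**Proposition 4.1.** For every $\eta\in(0,1)$ there are $\delta,t_0>0$ such that, for each compact interval $I\subset[t_0,\infty)$ and all large $i$,
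$$\left|\frac{-\partial_tv_i(p,t)}{\ell(t)}-1\right|\le\eta\qquad\text{for }t\in I,\ |p|\le\delta\Phi(t).$$
Consequently, for $t\ge t_0$,
$$(1+\eta)^{-q}f\le\det D^2V^t\le(1-\eta)^{-q}f\qquad\text{in }B_{\delta\Phi(t)}.\tag{4.1}$$

*Proof.* Theorem 2(a) gives $-v(0,t)=H(t)\sim\Phi(t)$. Also $|v(p,t)+H(t)|\le|p|\operatorname{diam}\Omega$ and $\Phi(ct)/\Phi(t)\to c^\beta$. Divide (2.2) by $\Phi(t)$. For $|p|\le\delta\Phi(t)$, as $i\to\infty$ its two outer terms become
$$\frac{1-c^{-\beta}+O(\delta)+o(1)}{c^\chi(1-1/c)}\qquad\text{and}\qquad c^\chi\,\frac{c^\beta-1+O(\delta)+o(1)}{c-1},$$
where $o(1)\to0$ as $t\to\infty$. Choose $c$ close to $1$, then $\delta$ small, then $t_0$ large. Both terms are then as close to $\beta$ as we wish. Finally, (4.1) follows from (2.1), weak continuity and $L^n=\ell^q$. ∎

**Corollary 4.2.** Suppose $V^{t_j}\to V$ locally uniformly, with $t_j\to\infty$. Then $\det D^2V=f$, the convergence is locally smooth, and $\tilde u^{t_j}\to V^*$ in $C^\infty_{\rm loc}(DV(\mathbb R^n))$.

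*Proof.* The equation follows from (4.1). With $L,\ell$ evaluated at $t_j$, the functions
$$L\big[v_i(p,t_j+s/(L\ell))+H(t_j)-x(t_j)\cdot p\big],\qquad|s|<1,$$
solve (2.1). By Proposition 4.1, they satisfy the hypotheses of Lemma 2.1 for every sufficiently large choice of indices $i=i_j$. The resulting estimates therefore hold uniformly for large $j$ and $i\ge i(j)$, and pass to $V^{t_j}$. Now invert the gradient maps. ∎

**Proof of Theorem 1(a).** The functions $v(\cdot,t)+H(t)$ are uniformly Lipschitz and vanish at $0$. By (4.1), any limit $V$ satisfies $\lambda^q\det D^2V=f$. Its gradient image lies in $\overline\Omega$ and has measure $\lambda^{-q}\mu_1(\mathbb R^n)=|\Omega|$.

Hence $DV$ pushes $\mu_1$ forward to $\lambda^q1_\Omega\,dx$, as does $Du_\Omega^*$. A gradient of a convex function transporting one finite absolutely continuous measure to another is unique [18]. So $V=u_\Omega^*$, and Corollary 4.2 gives smooth convergence. ∎

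For $k>0$ we fix more notation. Put
$$\kappa=1+\frac kn,\qquad V^{[r]}(p)=r^{-\kappa}V(rp),\qquad A=A(t)=(2\alpha t)^{1/(2\alpha)}.$$
This rescaling changes the Monge–Ampère density $f_\varepsilon$ into $f_{\varepsilon/r}$. With $W=w_\Omega^*$, set
$$Z=(\inf w_\Omega)^{q/n}\,(W-W(0)).$$
By (3.1), $Z$ solves
$$\big(1+\gamma(p\cdot DZ-Z)\big)^q\det D^2Z=f_\varepsilon\tag{4.2}$$
with $\varepsilon=0$ and $\gamma=(\inf w_\Omega)^{-1-q/n}$. Adding a linear function to $Z$ preserves (4.2).

Theorem 2(a) gives $A^{-1}v(Ap,t)\to W(p)$, and $L=A^{k/n}(\inf w_\Omega)^{q/n}$. So, *provided $Z$ is differentiable at $0$*,
$$(V^t)^{[A]}\longrightarrow\bar Z:=Z-DZ(0)\cdot p\qquad\text{locally uniformly.}\tag{4.3}$$

**Proof of Theorem 1(c).** Here $f\equiv1$, $\kappa=2$, and $Z$ is smooth. The functions $A^{-1}v_i(Ap,A^{2\alpha}s)$ solve (2.1). As $i\to\infty$ and then $t\to\infty$, they converge to $(A(s)w_\Omega)^*$, which is strictly decreasing in $s$. By (2.2), their speeds are locally bounded above and below.

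As in Corollary 4.2, Lemma 2.1 shows that (4.3) holds smoothly. Hence $V^t\to\frac12p\cdot D^2Z(0)p$. The matrix $D^2Z(0)$ has determinant one by (4.2), and its inverse is a multiple of $D^2w_\Omega(DW(0))$. Apply Corollary 4.2. ∎

## 5. Monotonicity and rigidity of the bowl

Call an entire function $V$ *regular* if $V(0)=0$, $V$ is strictly convex, and $V$ is smooth with $D^2V>0$ away from $0$. For $k>0$, put $\omega=k/\kappa=kn/(k+n)$. The next lemma is a version of the formula of Collins and Tong [12].

**Lemma 5.1.** Let $k,\varepsilon\ge0$ be not both zero, and let $V$ be a regular solution of (4.2) with some $\gamma\ge0$. For $z\in\operatorname{int}\{V^*<\infty\}$ and $\rho>0$, set
$$U_\rho=\{p\cdot(DV-z)<\rho\},\qquad M(\rho)=\mu_\varepsilon(U_\rho),\qquad N(\rho)=\int_{U_\rho}\Big(k+\frac{m\varepsilon^2}{\varepsilon^2+|p|^2}\Big)d\mu_\varepsilon.$$
Then
$$\frac1{\rho M'}\ge\frac1N+\frac1{(n+q\gamma\rho)M}.\tag{5.1}$$
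In particular, if $\varepsilon=0$, then $e^{-q\gamma\rho}\rho^{-\omega}M$ is nonincreasing. If $\varepsilon=\gamma=0$, $z=0$, $V\ge0$ and $\rho^{-\omega}M$ is constant on $(0,\rho_1)$, then $V$ is homogeneous of degree $\kappa$ on $U_{\rho_1}$.

*Proof.* Write $x=DV(p)$ and $\psi=p\cdot(x-z)$. Since $\psi\ge V-z\cdot p\to\infty$, the set $U_\rho$ is bounded. It contains a neighborhood of $0$. Its boundary is smooth, because $p\cdot D\psi=\psi+D^2V(p,p)>0$ there.

On $\partial U_\rho$, let $d\nu=f_\varepsilon\,dS/|D\psi|$, which has total mass $M'$. Put
$$I_1=\int D^2V(p,p)\,d\nu,\qquad I_2=\int(D^2V)^{-1}(x-z,x-z)\,d\nu.$$
The divergence theorem for the field $f_\varepsilon p$ gives $N=\rho M'+I_1$. When $\varepsilon=0$, the origin contributes nothing because $k>0$.

Now use the variable $x$. By strict convexity, $V^*$ is $C^1$ on the open set $\partial V(\mathbb R^n)$. The measure $\mu_\varepsilon$ corresponds to $G\,dx$, where $G=(1+\gamma V^*)^q$ and $V^*\ge0$. The divergence theorem gives
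$$\rho M'+I_2=\int_{\partial V(U_\rho)}\operatorname{div}\big(G\,(x-z)\big)\,dx\le(n+q\gamma\rho)M,$$
with equality if $\gamma=0$. By Cauchy–Schwarz, $I_1I_2\ge(\rho M')^2$. This is equivalent to
$$(\rho M')^{-1}\ge(\rho M'+I_1)^{-1}+(\rho M'+I_2)^{-1},$$
which proves (5.1). If $\varepsilon=0$, then $N=kM$, so $\rho M'/M\le\omega+q\gamma\rho$.

In the last case of the lemma, equality holds in Cauchy–Schwarz. So $D^2V\,p=c(\rho)DV$ on $\partial U_\rho$. The two identities read $kM=(1+c)\rho M'$ and $nM=(1+1/c)\rho M'$, whence $c=k/n$. Therefore $D(p\cdot DV-\kappa V)=0$ on $U_{\rho_1}\setminus\{0\}$, and $p\cdot DV=\kappa V$ there. ∎

For $k>0$ and convex $V\ge0=V(0)$ with bounded sublevel sets, define
$$\Theta_V(\rho)=\rho^{-\omega}\mu_0(\{p\cdot DV<\rho\}).$$
Then $\Theta_{V^{[r]}}(\rho)=\Theta_V(r^\kappa\rho)$. Convexity gives
$$\tfrac12\{V<\rho\}\subset\{p\cdot DV<\rho\}\subset\{V<\rho\}.\tag{5.2}$$
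The set $\{p\cdot DV=\rho\}$ meets each ray from $0$ at most once, so it is null. Hence $\Theta_V(\rho)$ is jointly continuous in $\rho$ and in $V$, for locally uniform convergence within this class.

The transform $V_B=u_B^*$ of the bowl is radial, with
$$V_B'(r)=(nF(r))^{1/n},\qquad F(r)=\int_0^rf(s)s^{n-1}\,ds.$$
If $k=0$, then $V_B(r)\sim r(n\log r)^{1/n}$ at infinity. If $k>0$, then $V_B\sim V_0:=\kappa^{-1}(n/k)^{1/n}|p|^\kappa$, and $\det D^2V_0=f_0$.

**Proposition 5.2.** Let $0\le k<n$. Suppose $V\ge0=V(0)$ is convex, $\det D^2V=f$ in $\mathbb R^n$, and $V/V_B\to1$ at infinity. Then $V=V_B$.

*Proof.* By (P3), $V$ is smooth and strictly convex. Apply Lemma 5.1 with $\varepsilon=1$, $\gamma=0$ and $z=0$. Define $R=R(\rho)$ by $M=\sigma F(R)=\mu_1(B_R)$.

Since $m>0$, the integrand of $N$ is strictly decreasing in $|p|$. Among sets of given $\mu_1$-measure, the centered ball therefore maximizes $N$. Thus $N\le\sigma RF'(R)$, with equality only if $U_\rho=B_R$. Now (5.1) gives
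$$\frac1\rho\ge\frac{R'}R+\frac{F'(R)R'}{nF(R)}.$$
So $\Psi(\rho)=RV_B'(R)/\rho$ is nonincreasing.

Since $\det D^2V(0)=1$, we have $R\sim\sqrt\rho$ as $\rho\to0$. Hence $\Psi(0+)=1$.

Next, $V_B(cr)/V_B(r)\to c^\kappa$ as $r\to\infty$, where $\kappa=1$ if $k=0$. Bounding $p\cdot DV$ by radial difference quotients gives $p\cdot DV\sim\kappa V_B\sim p\cdot DV_B$ at infinity. So $U_\rho$ lies between the balls $\{p\cdot DV_B<(1\pm o(1))\rho\}$, and $\Psi(\infty)=1$.

Thus $\Psi\equiv1$ and every $U_\rho$ equals $B_{R(\rho)}$. This means $p\cdot DV=p\cdot DV_B$, so $V=V_B$. ∎

### Reduction of Theorem 1(b)

Fix $t_j\to\infty$ and write $V_j=V^{t_j}$. In Sections 6 and 7 we choose $R_j\to\infty$ with $R_j=o(\Phi(t_j))$ such that $V_j/V_B\to1$ uniformly on $\partial B_{R_j}$. For $\eta\in(0,\frac12)$, define
$$r_j=\min\big\{r\in[2,R_j]:\ |V_j/V_B-1|\le\eta\ \text{ on }\{r\le|p|\le R_j\}\big\}.\tag{5.3}$$

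*It suffices to show that $r_j$ is bounded for each $\eta$.* Indeed, $V_j$ is then locally bounded, and each subsequential limit satisfies the hypotheses of Proposition 5.2. So $V_j\to V_B$, and Corollary 4.2 applies.

## 6. Theorem 1(b) for $\frac1{n+2}<\alpha<\frac12$

Here $0<k<n$. The measure $\mu_0$ need not be doubling on convex sets, so we must prove regularity at the origin directly.

First, *a regular solution $Y\ge0$ of $\det D^2Y=f_0$ with constant $\Theta_Y$ equals $V_0$.* Indeed, by Lemma 5.1, $Y=h^\kappa$ for a positive support function $h$. On the unit sphere,
$$1=\det D^2Y=\kappa^n(\kappa-1)\,h^{k+1}\det(\nabla^2h+hI),$$
so $h$ is constant by (P4).

**Lemma 6.1.** If $Y$ is convex, $\det D^2Y=f_0$ in $\mathbb R^n$ and $0\le Y\le C|p|^\kappa$, then $Y$ is regular.

*Proof.* We have $\partial Y(0)=\{0\}$. By (P3), $\mathcal N=\{Y=0\}$ is a pointed cone, and $Y$ is smooth with $D^2Y>0$ outside it. Suppose $\mathcal N\ne\{0\}$.

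Let $e$ be the unit vector in the direction of the point of $\operatorname{conv}(\mathcal N\cap\mathbb S^{n-1})$ closest to $0$. Then $e\in\mathcal N$, and $e\cdot p>0$ on $\mathcal N\setminus\{0\}$. Since $Y$ vanishes on $\mathbb R_+e$, it is nonincreasing in the direction $e$. As $\partial_{ee}Y>0$ outside $\mathcal N$, we have $\partial_eY<0$ there.

Let $\bar p=p-2(p\cdot e)e$. The quotient $(Y(\bar p)-Y(p))/(p\cdot e)$ extends to a positive continuous function on the closed hemisphere $\{|p|=1,\ p\cdot e\ge0\}$. So for some $\delta>0$,
$$Y(\bar p)\ge Y(p)+\delta\,p\cdot e$$
on the boundary of the half ball. The two sides have the same Monge–Ampère measure, so the inequality holds inside. Thus $Y(-re)\ge\delta r$ for $0<r<1$, contradicting $Y\le C|p|^\kappa$. ∎

**Lemma 6.2.** Let $X$ be either the function $Z$ of Section 4 or a regular solution of $\det D^2X=f_0$. Then $X$ is differentiable at $0$, and
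$$X(p)-DX(0)\cdot p\sim V_0(p)\qquad\text{as }p\to0.$$

*Proof. Step 1: a lower bound on mass.* We claim that
$$\mu_0(\{X-z\cdot p\le\rho\})\ge c\rho^\omega\qquad\text{for }0<\rho\le1,\ z\in\operatorname{int}\{X^*\le1\}.\tag{6.1}$$
These $z$ form a bounded set, so $U_1$ contains a fixed ball about $0$. If $X$ is regular, (6.1) follows from Lemma 5.1 and $U_\rho\subset\{X-z\cdot p\le\rho\}$.

If $X=Z$, define $Z_\varepsilon$ from $w_\varepsilon$ as $Z$ was defined from $w_\Omega$. These are smooth, uniformly Lipschitz solutions of (4.2) with bounded $\gamma$, and they converge to $Z$. Fix $z$ and $\rho_0>0$, and apply Lemma 5.1 to $Z_\varepsilon$ for small $\varepsilon$. On $[\rho_0,1]$, $M$ is bounded below and
$$N-kM\le m\big(\mu_\varepsilon(B_{\sqrt\varepsilon})+\varepsilon M\big)=o(1)M.$$
So $\rho M'/M\le\omega+o(1)+C\rho$. Integrating gives $M(\rho_0)\ge c\rho_0^{\omega+o(1)}$, with $c$ independent of $z$ and $\rho_0$. The sets $\{Z_\varepsilon-z\cdot p\le\rho_0\}$ are uniformly bounded and $\mu_\varepsilon\le\mu_0$. Letting $\varepsilon\to0$ proves (6.1).

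*Step 2: growth at the origin.* By John's lemma, there are a point $z_\rho$ and a centered ellipsoid $\mathcal E$ with
$$z_\rho+\mathcal E\subset\{X^*\le\rho\}\subset z_\rho+n\mathcal E.$$
Put $E=\frac\rho{2n}\mathcal E^\circ$ and $X_\rho=X-z_\rho\cdot p$. We claim
$$\{X_\rho\le\rho\}\subset4nE,\qquad|X_\rho|\le\rho/2\ \text{ on }E.\tag{6.2}$$
The inclusion follows from $X_\rho\ge h_{\mathcal E}-\rho$.

For the bound, let $p\in E$. Then $|(x-z_\rho)\cdot p|\le\rho/2$ whenever $X^*(x)\le\rho$. If $X^*(x)=s\rho$ with $s>1$, take $x_0$ with $X^*(x_0)=0$. The point $x_0+(x-x_0)/s$ lies in $\{X^*\le\rho\}$, so
$$(x-z_\rho)\cdot p\le\rho/2+(s-1)\rho<X^*(x).$$
Hence $X_\rho\le\rho/2$ on $E$. The lower bound follows from $X_\rho(p)+X_\rho(-p)\ge0$.

By (6.2), $\partial X_\rho(E/2)\subset2\rho E^\circ$, and $p\cdot DX-X\le2\rho$ on $E/2$. Equation (4.2) therefore gives $\mu_0(E)|E|\le C\rho^n$. By (6.1) and (6.2), $\mu_0(E)\ge c\rho^\omega$. Since $n-\omega=n/\kappa$, the ellipsoid $E'=\rho^{-1/\kappa}E$ satisfies
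$$\mu_0(E')\ge c,\qquad|E'|\le C.$$
As $m>0$, we have $\mu_0(E'\setminus B_R)\le CR^{-m}\le c/2$ for a fixed large $R$. Because $f_0$ is locally integrable, the shortest axis of $E'$ is then bounded below. Consequently
$$|X-z_\rho\cdot p|\le\rho\qquad\text{on }B_{c\rho^{1/\kappa}}.$$
It follows that $|z_\rho-z_{\rho/2}|\le C\rho^{1-1/\kappa}$. Summing over dyadic $\rho$ shows that $X$ is differentiable at $0$, and that $\bar X=X-DX(0)\cdot p$ satisfies $0\le\bar X\le C|p|^\kappa$ near $0$.

*Step 3: blow-up.* The family $\bar X^{[r]}$ is precompact as $r\to0$. Each limit $Y$ satisfies the hypotheses of Lemma 6.1, so it is regular and positive away from $0$. Hence $\bar X>0$ away from $0$, and $\bar X$ is regular by (P3).

By Lemma 5.1, $\Theta_{\bar X}(\rho)$ has a limit as $\rho\to0$. Thus every $\Theta_Y$ is constant, and $Y=V_0$. ∎

**Corollary 6.3.** Suppose $Y\ge0=Y(0)$ is convex, $\det D^2Y=f_0$ in $\mathbb R^n$, and $\frac12V_0\le Y\le2V_0$ outside $B_1$. Then $Y=V_0$.

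*Proof.* The function $Y$ and its blow-down limits grow superlinearly, so they are regular by (P3). Since $\Theta_Y$ is monotone, each blow-down has constant $\Theta$ and equals $V_0$. By Lemma 6.2, the blow-up is also $V_0$. So $\Theta_Y(0+)=\Theta_Y(\infty)$. Hence $\Theta_Y$ is constant and $Y=V_0$. ∎

**Proof of Theorem 1(b) for $k>0$.** By Lemma 6.2, (4.3) holds and $\bar Z^{[r]}\to V_0$ as $r\to0$. A diagonal choice gives $R_j\to\infty$ with $R_j=o(\Phi(t_j))$ and $V_j^{[R_j]}\to V_0$ locally uniformly. Thus the numbers in (5.3) satisfy $r_j/R_j\to0$.

Suppose $r_j\to\infty$ along a subsequence. By (4.1), $V_j^{[r_j]}$ subconverges to a function $Y$ as in Corollary 6.3. Minimality of $r_j$ gives $\max_{|p|=1}|Y/V_0-1|=\eta$. This contradicts $Y=V_0$. ∎

## 7. The exponent $\alpha=\frac12$

For a compact convex body $\Gamma\subset\mathbb R^n$, let $\Gamma(\tau)$ be its classical Gauss curvature flow, defined as the limit of smooth flows [2, Theorem 15]. It has volume $|\Gamma|-\sigma\tau$ for $\tau<T:=|\Gamma|/\sigma$. By comparison and scaling, it is continuous in $\Gamma$ and $\tau$. Smooth flows satisfy $h_\tau=-1/\det(\nabla^2h+hI)$.

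For $z\in\Gamma$, set
$$E(\Gamma,z)=\frac1\sigma\int_{\mathbb S^{n-1}}\log(h_\Gamma-z\cdot\theta)\,d\theta-\frac1n\log\frac{|\Gamma|}{|B_1|},\qquad E(\Gamma)=\sup_{z\in\operatorname{int}\Gamma}E(\Gamma,z).$$
Guan and Ni [16, §2] prove three facts:

- $E(\Gamma)\ge0$.
- $E(\Gamma,\cdot)$ has a unique maximum point on $\Gamma$, and it is an interior point.
- $\operatorname{diam}\Gamma\le Ce^{E(\Gamma)}|\Gamma|^{1/n}$.

Along a smooth flow, $\phi=(h-z\cdot\theta)\det(\nabla^2h+hI)/(n(T-\tau))$ has mean one. As long as $z$ is interior, this gives Firey's monotonicity:
$$\frac d{d\tau}E(\Gamma(\tau),z)=-\frac1{n\sigma(T-\tau)}\int\frac{(\phi-1)^2}{\phi}\,d\theta\le0.\tag{7.1}$$
By approximation, $E(\Gamma(\tau),z)$ is also nonincreasing along nonsmooth flows.

**Lemma 7.1.**

1. If $\Gamma(\tau_0)\subset\operatorname{int}\Gamma$, the flow is smooth with positive curvature for $\tau_0<\tau<T$.
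2. Every flow $\Gamma(\tau)$ shrinks to a point, and after rescaling converges to a ball centered at that point.
3. Let $\Gamma_s\ni0$, $s>0$, satisfy $|\Gamma_s|=\sigma s$ and $\Gamma_s(\tau)=\Gamma_{s-\tau}$. If $\frac12\le h_{\Gamma_s}/(ns)^{1/n}\le2$ for $s\ge1$, then $h_{\Gamma_s}\equiv(ns)^{1/n}$.

*Proof.* (1) Apply (2.2), in dimension $n-1$ with exponent $1$, to the approximating flows. Taking $c$ large bounds their speeds below, and taking $c$ near $1$ bounds them above. Now apply Lemma 2.1 on each hemisphere.

(2) Let $z(\tau)$ be the maximum point for $\Gamma(\tau)$. For $\tau<\tau'$,
$$E(\Gamma(\tau))\ge E(\Gamma(\tau),z(\tau'))\ge E(\Gamma(\tau')).$$
So $E(\Gamma(\tau))$ decreases to some $E_\infty\ge0$. By the diameter bound, the flow shrinks to a point, which we take to be $0$. Fatou's lemma gives $E(\Gamma(\tau),0)\ge E_\infty$.

Let $\hat\Gamma$ be a subsequential limit of the volume-normalized bodies as $\tau\to T$. Then $E(\hat\Gamma,0)\ge E_\infty$, again by Fatou, while $E(\hat\Gamma,z)\le E_\infty$ for interior $z$. So $0$ is the maximum point for $\hat\Gamma$, and is interior. It follows that $0\in\operatorname{int}\Gamma$. Hence (1) applies near time $T$, and (P4) finishes the proof.

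(3) By (1), the flow is smooth. The function $E(\Gamma_s,0)$ is nondecreasing in $s$ and bounded, and by (2) it tends to $0$ as $s\to0$.

Any subsequential limit of $R^{-1/n}\Gamma_{Rs}$ as $R\to\infty$ satisfies the same hypotheses and has constant entropy at $0$. By (7.1) and (P4), it consists of centered balls. So $E(\Gamma_s,0)\to0$ as $s\to\infty$ too. Thus $E(\Gamma_s,0)\equiv0$, and (7.1) and (P4) apply to $\Gamma_s$ itself. ∎

The next lemma shows that, when $k=0$, the elliptic equation becomes this flow on a logarithmic scale.

**Lemma 7.2.** Let $k=0$, $s_1>0$ and $S_j\to\infty$. Let $V_j\ge0=V_j(0)$ be convex, with $\det D^2V_j=(1+o(1))f$ uniformly on $\{|p|<e^{s_1S_j}\}$. Put
$$h_j(\theta,s)=S_j^{-1/n}e^{-sS_j}V_j(e^{sS_j}\theta).$$
If $h_j(\cdot,s_1)\to h_\Gamma$ uniformly for a convex body $\Gamma$, then $|\Gamma|=\sigma s_1$, and
$$h_j(\theta,s)\to h_{\Gamma(s_1-s)}(\theta)\qquad\text{locally uniformly on }\mathbb S^{n-1}\times(0,s_1].$$

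*Proof.* By convexity, $h_j$ is nondecreasing in $s$. Fix $s_0$ with $\max\{0,s_1-|\Gamma|/\sigma\}<s_0<s_1$. Take $\delta>0$ small and smooth positively curved bodies $\Gamma^\pm$ close to $\Gamma$, with $h_{\Gamma^-}<h_\Gamma<h_{\Gamma^+}$. Let $g^\pm(\cdot,s)$ be the support function of $\Gamma^\pm((1\mp\delta)(s_1-s))$.

With $S=S_j$, define on $e^{s_0S}\le r\le e^{s_1S}$
$$B^\pm(r\theta)=S^{1/n}\,r\,g^\pm(\theta,S^{-1}\log r).$$
In an orthonormal polar frame,
$$D^2B=\frac{S^{1/n}}r\begin{pmatrix}g_s/S+g_{ss}/S^2&\nabla g_s^{\,T}/S\\ \nabla g_s/S&\nabla^2g+(g+g_s/S)I\end{pmatrix}.$$
For large $j$ this matrix is positive definite, and $\det D^2B^\pm=(1\mp\delta+o(1))f$. So neither $B^--V_j$ nor $V_j-B^+$ has an interior maximum. Both are negative on the outer sphere and at most $CS^{1/n}e^{s_0S}$ on the inner sphere. Hence
$$g^--o(1)\le h_j\le g^++o(1)\qquad\text{for each }s\in(s_0,s_1].$$
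Letting $\delta\to0$ and $\Gamma^\pm\to\Gamma$ proves convergence for these $s$. It is locally uniform in $s$ by monotonicity.

For $s_0<s<s_1$, the functions
$$p\mapsto S_j^{-1/n}e^{-sS_j}V_j(e^{sS_j}p)=|p|\,h_j\big(p/|p|,\,s+S_j^{-1}\log|p|\big)\tag{7.2}$$
therefore converge to $h_{\Gamma(s_1-s)}(p)$. Their Monge–Ampère masses on $B_1$ tend to $\sigma s$. The limit has mass $|\Gamma|-\sigma(s_1-s)$, concentrated at $0$. So $|\Gamma|=\sigma s_1$, and $s_0>0$ may be taken arbitrarily small. ∎

**Proof of Theorem 2(b).** Since $t=o(\Phi(t))$, (4.1) gives $\det D^2V^t=(1+o(1))f$ on $B_t$. So the set $O_t=\partial v(\cdot,t)(B_{t/\log t})\subset\overline\Omega$ has measure
$$(1+o(1))\,\ell^{-2}\sigma\log t\longrightarrow|\Omega|.$$
In particular $\sup_{x\in O_t}x\cdot\theta\to h_\Omega(\theta)$ uniformly. On $O_t$ we have $u\le H+Ct/\log t$. It follows that
$$t^{-1}\big(v(t\theta,t)+H(t)\big)\to h_\Omega(\theta)\qquad\text{uniformly on }\mathbb S^{n-1}.$$

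Suppose $x(t_j)\to x_*$. Lemma 7.2 applies to $V^{t_j}$ with
$$S_j=\log t_j,\qquad s_1=1,\qquad\Gamma=(\sigma/|\Omega|)^{1/n}(\overline\Omega-x_*).$$
As $h_j\ge0$, every $\Gamma(\tau)$ contains $0$. So $x_*$ is the extinction point of $\Omega(\tau)$.

By (7.2), for $0<s<1$ the functions $t^{-s}(v(t^sp,t)+H)$ converge to the support function of $\Omega((1-s)|\Omega|/\sigma)$. Their Legendre transforms $t^{-s}(u-H)$ therefore epi-converge to the convex indicator function of that body. This gives convergence of the sublevel sets at height one. ∎

**Proof of Theorem 1(b) for $k=0$.** By the preceding proof and Lemma 7.1(2), we can take $R_j=t_j^{\delta_j}\to\infty$, with $\delta_j\to0$ so slowly that
$$V_j/V_B\to1\quad\text{uniformly on }\{R_j^c\le|p|\le R_j\},\ \text{ for every }c\in(0,1).$$
Suppose the numbers in (5.3) satisfy $r_j\to\infty$ along a subsequence. Define $h_j$ using $S_j=\log r_j$, and note that $S_j=o(\log R_j)$.

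The $h_j$ are monotone in $s$. Locally in $s$, they are bounded and equi-Lipschitz in $\theta$. By Helly's theorem, a subsequence converges to a function that is continuous at all but countably many $s$. At a continuity point $s_1>1$, the convex functions (7.2) have a positive limit that is homogeneous of degree one. This limit is the support function of a convex body.

Applying Lemma 7.2 for arbitrarily large such $s_1$ produces a family $\Gamma_s$ as in Lemma 7.1(3). But minimality of $r_j$ gives $\max|n^{-1/n}h_{\Gamma_1}-1|=\eta$, a contradiction. ∎

## 8. Sharpness: Theorem 1(d)

Now $k>n$, so $m<0$. We write $\asymp$ for comparability up to constants. For bounded convex $S$ we have $\mu_\varepsilon(S)\asymp|S|\sup_Sf_\varepsilon$, and $\mu_\varepsilon$ is doubling on convex sets, uniformly in $\varepsilon$.

We may therefore use the theory of sections for doubling measures ([7], [17, Chapter 3]). Let $V\ge0=V(0)$ be convex. Suppose $S_\rho=\{V<\rho\}$ is bounded and $\det D^2V\asymp f_\varepsilon$ on it. Then there is a centered ellipsoid $E$ with
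$$E\subset S_\rho\subset CE,\qquad|E|\,\mu_\varepsilon(E)\asymp\rho^n,\qquad S_{\rho/2}\subset\vartheta S_\rho,\tag{8.1}$$
where $C$ and $\vartheta<1$ are uniform. Entire functions satisfying such density bounds locally are strictly convex and $C^1$. In particular, $Z$ is regular and (4.3) holds.

When $\varepsilon=0$, (5.2) and (8.1) give
$$\Theta_V(\rho)\asymp\big(\operatorname{diam}E/|E|^{1/n}\big)^{|m|/\kappa}.\tag{8.2}$$

**Step 1: homogeneous regular solutions of $\det D^2Y=f_0$ satisfy $\Theta_Y\le\Theta_1(n,k)$.**

Let $S=\{Y<1\}$, so that $DY(S)=\{Y^*<\kappa-1\}$. Changing variables gives
$$\int_SY_a\,p_b\,d\mu_0=\int_{DY(S)}x_a\,\partial_bY^*\,dx.$$
Integrating by parts, the right side is a multiple of $\delta_{ab}$, and the left side equals
$$\int_S(1-Y)\Big(\delta_{ab}-m\frac{p_ap_b}{|p|^2}\Big)d\mu_0.$$
Since $m\ne0$, the matrix $\int_S(1-Y)p_ap_b|p|^{-2}d\mu_0$ is a multiple of the identity.

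Let $E$ have semi-axes $a_1\le\dots\le a_n$. The trace of this matrix is comparable to $|E|a_n^{|m|}$. Its diagonal entry in the shortest direction is at most $C|E|a_1^ba_n^{|m|-b}$, where $b=\min\{2,|m|\}$. Hence $a_n\le Ca_1$, and (8.2) gives the claim.

**Step 2: for a thin ellipsoid $\Omega$, we have $\Theta_Z(\rho)>\Theta_1+2$ for all small $\rho$.**

Let $\Omega=PB_1$ with $P=\operatorname{diag}(\delta,1,\dots,1)$. By uniqueness, $w_\Omega$ is even, so $\bar Z=Z$. The function $\hat w(y)=\delta^{1+|m|/2}w_\Omega(Py)$ is a profile of $B_1$ for the weight $(p_1^2+\delta^2|p'|^2)^{|m|/2}$.

This weight gives $B_r$ mass comparable to $r^k$, uniformly in $\delta\le1$. So the proofs of (3.2) and (3.3) apply, the latter on $B_{3/4}$. They give $\hat w\ge c$ on $B_1$ and $\hat w\le C$ on $B_{1/2}$.

Hence $\hat W=\hat w^*$ satisfies $|p|/2-C\le\hat W-\hat W(0)\le|p|$. The set $\hat S=\{\hat W-\hat W(0)<\inf\hat w\}$ therefore lies between two fixed balls, and $\hat w(D\hat W)\le C\inf\hat w$ on it.

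Thus the section $\{Z<1/\gamma\}$ is a dilate of $P^{-1}\hat S$, and $\det D^2Z\asymp f_0$ on it, uniformly in $\delta$. By (8.2), $\Theta_Z(1/\gamma)\to\infty$ as $\delta\to0$. Lemma 5.1 gives $\Theta_Z(\rho)\ge e^{-q}\Theta_Z(1/\gamma)$ for $\rho\le1/\gamma$. Fix $\delta$ small enough.

**Step 3: compactness.**

Let $t_j\to\infty$, $V_j=V^{t_j}$ and $A_j=A(t_j)$. By (4.1), (4.3) and strict convexity of $Z$, (8.1) applies to $V_j$ for all $\rho\le cA_j^\kappa$, where $c>0$ is fixed.

Suppose $\rho_j\to\infty$, $\rho_j=o(A_j^\kappa)$ and $\Theta_{V_j}(\rho_j)\le C$. Put $r_j=\rho_j^{1/\kappa}$. We claim that $V_j^{[r_j]}$ subconverges to a regular solution of $\det D^2Y=f_0$.

The ellipsoid $E$ of its section at height one satisfies
$$\mu_0(E)\le C,\qquad c\le|E|\,\mu_{1/r_j}(E)\le C|E|\big(\mu_0(E)+|E|\big).$$
So $|E|\ge c$. Since $\mu_0(E)\asymp|E|(\operatorname{diam}E)^{|m|}$, also $\operatorname{diam}E\le C$. Thus $E$ contains a fixed ball. Iterating the last inclusion in (8.1) gives local boundedness, and (4.1) proves the claim. The same argument applies to blow-downs of a fixed entire solution of $\det D^2V=f$ with $\Theta_V$ bounded at infinity.

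**Step 4: conclusion.**

Suppose $\{\tilde u^{t_j}\le1\}\subset B_R$ for some $R$ and some $t_j\to\infty$. Then $\tilde u^{t_j}\ge|y|/R-1$, so $V_j\le1$ on $B_{1/R}$. By (8.1), a subsequence of $V_j$ converges to an entire solution $V$ of $\det D^2V=f$.

Apply Lemma 5.1 to $V$ with $z=0$. Since $m<0$, we have $N\le kM$, so $\rho^{-\omega}\mu_1(U_\rho)$ decreases to a limit $\Theta_\infty$. Also $\Theta_V(\rho)\le\rho^{-\omega}\mu_1(U_\rho)$. By Step 3, a blow-down of $V$ exists. It has $\Theta\equiv\Theta_\infty$, so it is homogeneous, and $\Theta_\infty\le\Theta_1$ by Step 1. Hence $\Theta_V\le\Theta_1+\frac12$ on some interval $[\rho_0,\infty)$.

Let $\rho_j$ be the first $\rho\ge\rho_0$ with $\Theta_{V_j}(\rho)=\Theta_1+1$. By Step 2 and (4.3), it exists for large $j$ and is $o(A_j^\kappa)$. Since $V_j\to V$, we have $\rho_j\to\infty$.

Step 3 now gives a regular solution $Y$ of $\det D^2Y=f_0$ with
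$$\Theta_Y\le\Theta_1+1\ \text{ on }(0,1],\qquad\Theta_Y(1)=\Theta_1+1.$$
As $\Theta_Y$ is nonincreasing, it is constant on $(0,1]$. By Lemma 5.1, $Y$ is homogeneous near $0$. Its homogeneous extension has $\Theta=\Theta_1+1$, contradicting Step 1. This proves Theorem 1(d). ∎
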